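\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand\Ga{\Gamma}
\newcommand\Sig{\Sigma}
\newcommand\K{\mathsf{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\BB{\mathcal{B}}
\newcommand\A{\mathrm{A}}
\newcommand\Sy{\mathrm{S}}
\newcommand\M{\mathrm{M}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGammaL{\mathrm{P\Gamma L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Two-distance transitive dihedrants]{A short proof of the classification of two-distance transitive dihedrants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25, 20B15, 20B25}
\keywords{$2$-distance transitive, Cayley graph, dihedral group, primitive group}

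\begin{abstract}
Huang, Feng, Zhou and Yin proved that a connected $2$-distance transitive Cayley graph on a dihedral group is $2$-arc transitive or complete multipartite. We give a short proof without computer calculations. It takes a single quotient, by a maximal block of imprimitivity, and controls the resulting cover by the parity of the number of common neighbours of two vertices. Beyond textbook facts, it uses only the lists of primitive groups with a regular cyclic or dihedral subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, simple and undirected throughout. We write $\Ga(u)$ for the neighbourhood of a vertex $u$ in a graph $\Ga$, and $\Ga_2(u)$ for the set of vertices at distance $2$ from $u$. A \emph{$2$-arc} is a walk $(u,v,w)$ with $u\ne w$. Let $G\le\Aut(\Ga)$ be vertex transitive. We call $\Ga$ \emph{$(G,2)$-distance transitive} if $G_u$ is transitive on $\Ga(u)$ and on the possibly empty set $\Ga_2(u)$. We call it \emph{$(G,2)$-arc transitive} if $G$ is transitive on $2$-arcs, or equivalently, if $G_u$ is $2$-transitive on $\Ga(u)$. The group is dropped from these terms when it is $\Aut(\Ga)$.

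For an inverse-closed subset $S$ of a group $D$ with $1\notin S$, the \emph{Cayley graph} $\Cay(D,S)$ joins each $g\in D$ to $sg$ for all $s\in S$. We regard $D$ as a regular group of automorphisms of this graph, acting by right multiplication. The graph is a \emph{circulant} if $D$ is cyclic and a \emph{dihedrant} if $D$ is dihedral. The complete multipartite graph with $m$ parts of size $b$ is written $\K_{m[b]}$; complete graphs and complete bipartite graphs count as complete multipartite. A \emph{crown graph} is a graph $\K_{t,t}$ with a perfect matching removed.

The $2$-arc transitive dihedrants were determined in the work of Maru\v{s}i\v{c} \cite{Mar} and of Du, Malni\v{c} and Maru\v{s}i\v{c} \cite{DMM}, with further examples supplied in \cite{QDK}. Chen, Jin and Li \cite{CJL} classified the $2$-distance transitive circulants, and Jin and Tan \cite{JT} took up the same problem for dihedrants. It was settled by Huang, Feng, Zhou and Yin.

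\begin{theorem}[{\cite[Theorem 1.1]{HFZY}}]\label{main}
A connected dihedrant of order $2n\ge4$ is $2$-distance transitive if and only if it is $2$-arc transitive or isomorphic to $\K_{m[b]}$ with $m\ge3$, $b\ge2$ and $mb=2n$.
\end{theorem}

The proof in \cite{HFZY} passes to a quasiprimitive or biquasiprimitive normal quotient and examines the possible covers family by family. Normal quotients are also the method of the later papers \cite{JLT,JLL} on generalized quaternion and semi-dihedral groups. Besides two lists of permutation groups, the proof in \cite{HFZY} uses the classification in \cite{CJL}, a theorem on biquasiprimitive groups, Schur multipliers, results on cubic graphs, a census of small graphs and several Magma computations.

The proof given here keeps only the two lists, and needs them only for primitive groups. Through them it still depends on the classification of finite simple groups. We take a quotient by a maximal block instead of a normal subgroup, and we use a parity property: unless $S$ consists of reflections or the graph is complete multipartite, any two distinct vertices have an even number of common neighbours. This property replaces the study of circulant quotients and their covers, and it also excludes the double covers associated with $\PSL(2,q)$.

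\medskip
\noindent\textbf{Remark.} Several ingredients have earlier sources, although all are proved below. Lemma~\ref{blocks} adapts \cite[Lemma 5.3]{DGLP} to arbitrary blocks. The distinction between cyclic and dihedral blocks goes back to \cite{Mar}, and parity restrictions like Lemma~\ref{even} occur for distance-regular dihedrants in \cite{MP}. From \cite{HFZY} we take the coprimality argument in Step~1 of Section~\ref{proof}, the count in Lemma~\ref{small}, and the ideas of using that a Singer cycle cannot be inverted and that a reflection is forced to centralize the covering group (see Lemmas 2.11, 2.12, 2.5 and 4.2 there).

\section{Preliminaries}

\subsection{Group theoretical results}
We state the two lists and extract what we need from each. All groups listed are in their usual actions. The first list completes work of Feit and is due to Jones \cite{Jon02} and Li \cite{Li03}; we quote it from \cite[Theorem 1.2(1)]{Jon14}.

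\begin{proposition}\label{clist}
Let $X$ be a primitive group of degree $t$ containing a $t$-cycle. Then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $t$ is prime and $X\le\AGL(1,t)$;
\item $X\ge\A_t$, or $(X,t)$ is $(\PSL(2,11),11)$, $(\M_{11},11)$ or $(\M_{23},23)$;
\item $\PGL(d,q)\le X\le\PGammaL(d,q)$ with $d\ge2$ and $t=(q^d-1)/(q-1)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{cyclic}
Let $X$ be a primitive group of degree $t\ge4$, and suppose that $\sigma\in\Aut(X)$ inverts a $t$-cycle $c\in X$. Then one of the following holds:
\begin{enumerate}[\rm (1)]
\item $t$ is prime and $X\le\AGL(1,t)$;
\item $X$ is $3$-transitive;
\item the image of a point stabilizer under $\sigma$ fixes no point and is $2$-transitive on each of its orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) and (2) fail, then $X=\PSL(2,11)$ or $X$ is as in (c) with $d\ge3$. In the first case $X$ has two classes of subgroups $\A_5$. One consists of the point stabilizers, and a member of the other is $2$-transitive on orbits of sizes $5$ and $6$. In the second case $\sigma$ takes point stabilizers to point or hyperplane stabilizers, and a hyperplane stabilizer is $2$-transitive on the hyperplane and on its complement. So (3) holds unless $\sigma$ permutes the point stabilizers.

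Suppose that it does. Then $\sigma$ is induced by a permutation normalizing $X$. Label the points by $\ZZ_t$ so that $c$ is $i\mapsto i+1$. That permutation inverts $c$, so multiplying it by powers of $c$ shows that all the maps $\pi_j:i\mapsto j-i$ normalize $X$. This is impossible for $\PSL(2,11)$, which is self-normalizing in $\Sy_{11}$ and does not contain the odd permutation $\pi_0$.

In the projective case the normalizer of $X$ consists of collineations. Let $a,b,e$ be distinct points of a line $\ell$. Each of $\pi_{a+e}$ and $\pi_{e+b}$ interchanges two points of $\ell$, so their product is a translation which fixes $\ell$ and takes $a$ to $b$. Every line is therefore a coset of the unique subgroup of order $q+1$ in $\ZZ_t$. But then distinct lines never meet, which is absurd for $d\ge3$.
\end{proof}

The second list is \cite[Theorem 3.3]{SLZ}, in a slightly coarser form; see also \cite[Theorem 1.5]{Li06}. The group $\ZZ_2^2$ counts as dihedral.

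\begin{proposition}\label{dlist}
Let $X$ be a primitive group of degree $t\ge4$ with a regular dihedral subgroup. Then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $X\ge\A_t$, or $(X,t)$ is $(\AGL(3,2),8)$, $(\M_{12},12)$, $(\M_{22}.2,22)$ or $(\M_{24},24)$;
\item $\PSL(2,q)\le X\le\PGammaL(2,q)$ and $t=q+1$, where $X\ge\PGL(2,q)$ or $q\equiv3\pmod4$;
\item $X\le\AGL(4,2)$ and $t=16$.
\end{enumerate}
\end{proposition}

Recall that a group is \emph{$3$-homogeneous} if it is transitive on $3$-subsets.

\begin{lemma}\label{dihedral}
If a group $X$ as in Proposition~$\ref{dlist}$ is not $3$-transitive, then it is $3$-homogeneous, it has no subgroup of index $2$, and $4$ divides $t$.
\end{lemma}

\begin{proof}
The groups in (a) are $3$-transitive except for $\A_4=\PSL(2,3)$, which also falls under (b). In (b) we have $X\not\ge\PGL(2,q)$, so $q\equiv3\pmod4$. Then $q$ is an odd power of a prime, and hence $|X:\PSL(2,q)|$ is odd. For such $q$ the group $\PSL(2,q)$ is $3$-homogeneous and has no subgroup of index $2$, so the same is true of $X$.

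Case (c) does not occur. (Regular dihedral subgroups of such holomorphs are enumerated by computer in \cite{BF}; we argue directly.) View $\AGL(4,2)$ as the stabilizer of a hyperplane in $\GL(5,2)$, acting on the vectors outside it. Suppose that it has a regular dihedral subgroup, and take $c$ of order $8$ in that subgroup. As $(c-1)^4\ne0=(c-1)^8$, we may identify the vector space with $R=\FF_2[u]/(u^5)$ and $c$ with multiplication by $1+u$. The invariant hyperplane is $uR$, so the points are the units of $R$.

The unit $w=1+u^3$ has order $2$ and differs from $c^4=1+u^4$, so it is not a power of $c$. By regularity, some involution $r$ inverting $c$ takes $1$ to $w$. By linearity, $r$ takes $f(c)$ to $f(c^{-1})w$ for every polynomial $f$. It therefore takes $w=1+(1+c)^3$ to
\[
(1+c^{-3}u^3)w=(1+u^3+u^4)(1+u^3)=1+u^4\ne1,
\]
contrary to $r^2=1$.
\end{proof}

\subsection{Graph theoretical results}

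\begin{lemma}\label{blocks}
Let $\Ga$ be connected, $(G,2)$-distance transitive and not complete multipartite. Let $\BB$ be a $G$-invariant partition of the vertices with $|\BB|\ge2$. Then no block contains an edge. If $|\BB|\ge3$, then the neighbours of any vertex lie in distinct blocks, and the kernel of $G$ on $\BB$ is semiregular on vertices.
\end{lemma}

\begin{proof}
If one edge lay inside a block, then all edges would, contrary to connectivity. Let $|\BB|\ge3$. Then each vertex has neighbours in at least two blocks. Indeed, otherwise the ends of every walk of even length would share a block, giving $|\BB|\le2$.

Suppose that two neighbours of a vertex share a block. Then so do any two vertices at distance $2$. Hence two vertices in different blocks are adjacent whenever they have a common neighbour. Assume that $(u_0,u_1,u_2,u_3)$ is a path whose ends are at distance $3$. Choose a neighbour $w$ of $u_1$ outside the block containing $u_0$ and $u_2$. Then $w$ is adjacent to $u_0$ and $u_2$. It lies outside the block containing $u_1$ and $u_3$, so it is also adjacent to $u_3$, a contradiction. Thus $\Ga$ has diameter $2$ and is complete multipartite with parts $\BB$, which was excluded.

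It follows that an element of the kernel which fixes a vertex fixes all its neighbours, and so is trivial.
\end{proof}

\begin{lemma}\label{small}
Let $\Ga$ be a connected bipartite $2$-distance transitive graph of valency $k\ge3$. If $|\Ga_2(u)|\le k$, then $\Ga$ is complete bipartite or a crown graph.
\end{lemma}

\begin{proof}
Each vertex of $\Ga_2(u)$ has $k(k-1)/|\Ga_2(u)|>k/2$ neighbours in $\Ga(u)$, so any two such vertices have a common neighbour. Thus being at distance $0$ or $2$ is an equivalence relation. Its classes are the two parts of $\Ga$, which therefore have size $k$ or $k+1$.
\end{proof}

The \emph{quotient graph} $\Sig$ of $\Ga$ by a partition $\BB$ into independent sets has vertex set $\BB$, two blocks being adjacent when some edge joins them. We say that $\Ga$ \emph{covers} $\Sig$ if the edges between any two adjacent blocks form a perfect matching. In that case a walk in $\Sig$ lifts uniquely once its initial vertex is chosen. In particular, for distinct blocks $\alpha,\beta$ and any $u\in\alpha$,
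\begin{equation}\label{lift}
|\Sig(\alpha)\cap\Sig(\beta)|=\sum_{v\in\beta}|\Ga(u)\cap\Ga(v)|.
\end{equation}

\section{$2$-distance transitive dihedrants as covers}

From now on let
\[
D=\langle x,y\mid x^n=y^2=1,\ x^y=x^{-1}\rangle,\qquad C=\langle x\rangle,\qquad n\ge2,
\]
and call the elements of $D\setminus C$ \emph{reflections}. In this section $\Ga=\Cay(D,S)$ is connected, $(G,2)$-distance transitive and not complete multipartite, where $D\le G\le\Aut(\Ga)$. Since $D$ is regular, every $G$-invariant partition consists of the right cosets of a subgroup of $D$, namely the block containing $1$.

\begin{lemma}\label{even}
If $S\cap C\ne\emptyset$, then any two distinct vertices of $\Ga$ have an even number of common neighbours.
\end{lemma}

\begin{proof}
A reflection $r$ is an involution which interchanges the vertices $1$ and $r$ and fixes no vertex, so it pairs off their common neighbours. By $2$-distance transitivity, it suffices to find a reflection in each of $S$ and $\Ga_2(1)$. There is one in $S$, because $S$ generates $D$.

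The cosets of $\langle\Ga_2(1)\rangle$ are the components of the graph joining vertices at distance $2$, so they form a $G$-invariant partition. As $\Ga$ is not complete, Lemma~\ref{blocks} allows at most two of them. If $\Ga_2(1)\subseteq C$, then $C$ is therefore a block. But $C$ contains an edge, contrary to the same lemma.
\end{proof}

\begin{lemma}\label{cover}
Let $\BB$ be a $G$-invariant partition with at least three blocks. Let $H$ be the block containing $1$, let $K$ be the kernel of $G$ on $\BB$, and let $\Sig$ be the quotient graph.
\begin{enumerate}[\rm (1)]
\item If $H\le C$, then $K=H$ and $\Ga$ covers $\Sig$.
\item If $H\not\le C$ and $S\cap C\ne\emptyset$, then $K$ has at most two orbits on each block and $\Ga$ covers $\Sig$. Moreover, $x$ permutes $\BB$ in a single cycle of even length, and there are distinct blocks $\beta,\gamma$ with $\Sig(\beta)\setminus\{\gamma\}=\Sig(\gamma)\setminus\{\beta\}$.
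\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $H\cap C$ is normal in $D$, so it lies in $K$. By Lemma~\ref{blocks}, $K$ is semiregular and the edges between two blocks form a matching. If $H\le C$, it follows that $K=H$, and the matchings between adjacent blocks are perfect because $K$ is transitive on each block. This proves (1).

In (2), the assertion on $K$ follows from $|H:H\cap C|=2$. Take $a\in S\cap C$. Every vertex $g$ is adjacent to $ga=a^{\pm1}g$, so the matching between $H$ and $Ha$ is perfect. By arc transitivity, $\Ga$ covers $\Sig$.

Since $D=HC$, the element $x$ permutes the blocks in one cycle, of length $m$ say. Hence $\Sig=\Cay(\ZZ_m,T)$ for some $T=-T$. Let $i\in T$ with $2i\ne0$; such an element exists because $\Sig$ is connected and $m\ge3$. By \eqref{lift} and Lemma~\ref{even}, the vertices $0$ and $2i$ have an even number of common neighbours. The involutory automorphism $j\mapsto2i-j$ of $\Sig$ permutes these common neighbours and fixes $i$, so it fixes another of them. Thus $m$ is even and $i+m/2\in T$. Consequently $T\setminus\{m/2\}$ is invariant under adding $m/2$, and we may take $\beta=0$ and $\gamma=m/2$.
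\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

A $2$-arc transitive graph is $2$-distance transitive, and so is $\K_{m[b]}$, under $\Sy_b\wr\Sy_m$. For the converse, let $\Ga=\Cay(D,S)$ be a counterexample and put $G=\Aut(\Ga)$. Cycles, crown graphs, $\K_{2n}$ and $\K_{n,n}$ are $2$-arc transitive. Hence $\Ga$ has valency $k\ge3$ and is neither complete multipartite nor a crown graph.

If $\Ga$ is bipartite, let $D^+$ be the part containing $1$, a subgroup of index $2$ in $D$, and let $G^+$ be its setwise stabilizer in $G$. Otherwise put $D^+=D$ and $G^+=G$. Note that $S\cap C\ne\emptyset$ unless $D^+=C$.

Choose a maximal proper block $H$ for $G^+$ on $D^+$ containing $1$, allowing $H=\{1\}$. Then $H$ is also a block for $G$. The corresponding partition $\BB$ of $D$ has at least three blocks: this is clear if $\Ga$ is bipartite, and follows from Lemma~\ref{blocks} otherwise. Define $K$ and $\Sig$ as in Lemma~\ref{cover}. If $H\not\le C$, then $D^+\ne C$. So one part of that lemma applies, and $\Ga$ covers $\Sig$.

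Let $\Omega$ be the set of blocks inside $D^+$, let $t=|\Omega|$, and let $X$ be the primitive group induced by $G^+$ on $\Omega$. If $\Ga$ is bipartite, then $\Sig$ is bipartite with parts $\Omega$ and $\Omega'=\BB\setminus\Omega$. Write $\alpha$ for $H$ regarded as a vertex of $\Sig$. The vertex stabilizer $G_1$ acts on $\Sig(\alpha)$ as it does on $\Ga(1)$, hence not $2$-transitively. If $K$ is transitive on $H$, then $G_\alpha=KG_1$. Therefore
\begin{equation}\label{not2}
\text{if $K$ is transitive on $H$, then $G_\alpha$ is not $2$-transitive on $\Sig(\alpha)$.}
\end{equation}

\medskip
\noindent\textbf{Step 1.} \emph{If $\Ga$ is bipartite, then distinct vertices of $\Sig$ have distinct neighbourhoods.}

Otherwise primitivity forces all vertices in $\Omega$ to have the same neighbourhood, so $\Sig=\K_{t,t}$. The $G_1$-orbits $\Ga(1)$ and $\Ga_2(1)$ then project onto $\Omega'$ and $\Omega\setminus\{\alpha\}$. These two sets have coprime sizes, so $G_1$ is transitive on their product, that is, on the $2$-arcs of $\Sig$ starting at $\alpha$. By unique lifting, $\Ga$ is $2$-arc transitive, a contradiction.

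\smallskip
Whether or not $\Ga$ is bipartite, it follows that $t>k\ge3$ and that an element fixing $\Omega$ pointwise lies in $K$. Thus $X=G^+/K$.

\medskip
\noindent\textbf{Step 2.} \emph{We have $H\le C$, and hence $K=H$.}

Suppose that $H\not\le C$. The blocks $\beta,\gamma$ of Lemma~\ref{cover}(2) have a common neighbour. If $\Ga$ were bipartite, they would be non-adjacent and so have equal neighbourhoods, contrary to Step~1. Hence $\Ga$ is not bipartite, $t$ is even, and $x$ induces a $t$-cycle in $X$. Apply Lemma~\ref{cyclic} to the inner automorphism induced by $y$. Alternatives (1) and (3) are impossible, so $X$ is $3$-transitive and $\Sig=\K_t$.

By \eqref{not2}, $K$ has two orbits on each block. The quotient $\Lambda$ of $\Ga$ by the $K$-orbits is thus a connected non-bipartite double cover of $\K_t$. Let $v,v'$ be its vertices over $\alpha$. By $3$-transitivity, either every triangle of $\K_t$ lifts to two triangles of $\Lambda$, or none does. In the first case the clique $\{v\}\cup\Lambda(v)$ is a proper component of $\Lambda$. In the second, $\Lambda$ has no triangles, so $\{v\}\cup\Lambda(v')$ and $\{v'\}\cup\Lambda(v)$ form a bipartition. Both conclusions are false.

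\medskip
\noindent\textbf{Step 3.} \emph{The group $X$ is $3$-homogeneous, and it is $3$-transitive if $D^+=C$.}

By Step~2, $D^+/H$ is a regular subgroup of $X=G^+/H$. If $D^+\ne C$, this subgroup is dihedral and Lemma~\ref{dihedral} applies.

Let $D^+=C$. Conjugation by $y$ induces an automorphism $\sigma$ of $X$ inverting the $t$-cycle induced by $x$. It takes $X_\alpha$ to $X_\beta$, where $\beta=\alpha^y\in\Omega'$. The set $\Sig(\beta)$ is an orbit of $X_\beta$ in $\Omega$, and by \eqref{not2} the action on it is not $2$-transitive. This excludes Lemma~\ref{cyclic}(3).

Suppose that $X\le\AGL(1,t)$. Then $X_\beta\cong X_\alpha$ is cyclic, and it is faithful on $\Sig(\beta)$ because only the identity fixes two points of $\Omega$. So it is regular on $\Sig(\beta)$, and
\[
|\Ga_2(1)|\le|G_1|=|X_\alpha|=k,
\]
contrary to Lemma~\ref{small}. Hence $X$ is $3$-transitive by Lemma~\ref{cyclic}.

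\medskip
\noindent\textbf{Step 4.} \emph{The graph $\Sig$ is complete or a crown graph, and $X$ is not $3$-transitive.}

If $\Ga$ is not bipartite, then $\Sig=\K_t$. Indeed, $3$-homogeneity makes all triples of vertices span the same number of edges, and a vertex together with three of its neighbours shows that this number is $3$.

If $\Ga$ is bipartite, then each $3$-subset of $\Omega$ lies in the same number of the sets $\Sig(\beta)$ with $\beta\in\Omega'$. So the $k$ sets $\Sig(\beta)\setminus\{\alpha\}$ with $\beta\in\Sig(\alpha)$ form a $2$-design on $t-1$ points with block size $k-1$, where $2\le k-1<t-1$. By Fisher's inequality such a design has at least as many blocks as points. Thus $k=t-1$ and $\Sig$ is a crown graph.

In either case $G_\alpha$ acts on $\Sig(\alpha)$ as it does on $\Omega\setminus\{\alpha\}$; for the crown graph, the missing matching identifies the two actions. By \eqref{not2}, $X$ is not $3$-transitive.

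\medskip
\noindent\textbf{Step 5.} \emph{The final contradiction.}

Steps 3 and 4 give $D^+\ne C$. By Lemma~\ref{dihedral}, $4$ divides $t$ and $X$ has no subgroup of index $2$. The group $X=G^+/H$ acts by conjugation on the cyclic group $H$, and its image in the abelian group $\Aut(H)$ must have odd order. A reflection in $D^+$ therefore centralizes $H$. It also inverts $H$, so $|H|\le2$. Since $\Ga$ is neither complete nor a crown graph, $|H|=2$.

The cyclic group $C\cap D^+$ now has order $t$, so it contains an element $w$ of order $4$. Then $H=\{1,w^2\}$, and $\beta=\{w,w^{-1}\}$ is a block in $\Omega\setminus\{\alpha\}$. If $\Sig$ is complete, then exactly one of $w$ and $w^{-1}$ lies in $S$, contrary to $S=S^{-1}$. So $\Sig$ is a crown graph. Right multiplication by $w$ takes $\{1,w^{-1}\}$ to $\{w,1\}$, and hence \eqref{lift} gives
\[
t-2=|\Sig(\alpha)\cap\Sig(\beta)|=2\,|\Ga(1)\cap\Ga(w)|.
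\]
As $D^+\ne C$, Lemma~\ref{even} shows that the right side is divisible by $4$. This contradicts $4\mid t$ and proves Theorem~\ref{main}. \qed

\end{document}
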